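\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Simultaneous Marcus--de Oliveira relations]{Determinants of sums of matrices of order four. Simultaneous Marcus--de Oliveira relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

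\begin{abstract}
The squared minors of a unitary matrix of order four define a signed average over the symmetric group. We prove that a nonnegative function has nonnegative average whenever an associated quadratic form has at most four squares of either sign. It follows that if $A,A'$ and $B,B'$ are two pairs of commuting Hermitian matrices of order four, then a single probability distribution on the matchings of their eigenvalues represents both $\det(A+B)$ and $\det(A'+B')$. For three determinants this is false. The same criterion gives a computer-free proof of the Marcus--de Oliveira conjecture in order four, a case recently announced by Zheng. The main tools are three inequalities for unitary minors and the Borsuk--Ulam theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ and $B$ be normal $n\times n$ matrices with eigenvalues $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$. If they commute, then $\det(A+B)$ is one of the numbers
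\begin{equation}\label{z}
z(\sigma)=\prod_{i=1}^n(a_i+b_{\sigma(i)}),\qquad \sigma\in\Sigma_n,
\end{equation}
where $\Sigma_n$ is the symmetric group. Marcus \cite{Ma} and de Oliveira \cite{Ol} conjectured that in general
\begin{equation}\label{omc}
\det(A+B)\in\conv\{z(\sigma):\sigma\in\Sigma_n\}.
\end{equation}
For Hermitian matrices this is a theorem of Fiedler \cite{Fi}, and for $n\le3$ it was proved in \cite{BMP}. After work of Drury \cite{D3} and Shitov \cite{Sh}, Huang \cite{Hu} established \eqref{omc} whenever one of the spectra lies on a circle or a line. In order four Asiryan \cite{As} treated real normal matrices, and Zheng \cite{Zh} has announced a proof for complex ones.

For $n\le3$ the weights in \eqref{omc} can be chosen to depend only on the two eigenbases. One distribution on $\Sigma_n$ then serves all the sums $A+B$ formed with these bases. Merikoski and Virtanen \cite{MV} asked whether this is so in every order, and Drury \cite{D1} found a counterexample for $n=4$. The purpose of this paper is to determine how many Hermitian sums of order four can always be served by one distribution. The answer is exactly two. Together with \eqref{omc} for $n=4$, this comes from a positivity criterion in which the spectra enter only through the inertia of a real quadratic form.

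In \S\ref{s2} we introduce the signed average defined by a unitary matrix and describe the cone of nonnegative functions on which it acts (Theorem~\ref{cone}). This material is known, and is included with a direct proof. The main results are stated in \S\ref{s3}. They are the inertia criterion (Theorem~\ref{main}), the simultaneous relations for two determinants (Theorem~\ref{two}), and their failure for three (Theorem~\ref{three}). We claim no priority for the case $n=4$ of \eqref{omc}, which appears as Corollary~\ref{normal}. The proofs occupy \S\ref{s4}. Our method does not settle \eqref{omc} for $n\ge5$, and we comment on higher orders in \S\ref{s5}.

\section{Signed averages over the symmetric group}\label{s2}

\begin{notation}
Let $P_\sigma$ be the permutation matrix of $\sigma\in\Sigma_4$ and set
\[
\cG=\Big\{g:\Sigma_4\to\mathbb R\ \Big|\ \sum_\sigma\sgn(\sigma)g(\sigma)P_\sigma=0\Big\}.
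\]
The $P_\sigma$ span a space of dimension $10$, so $\dim\cG=14$. A \emph{translate} of $g$ is a function $\sigma\mapsto g(\pi\sigma\pi')$ with $\pi,\pi'\in\Sigma_4$. For $|I|=|J|$ let $\chi_{I,J}$ be the indicator function of $\{\sigma:\sigma(I)=J\}$.
\end{notation}

If $C=(c_{ij})$ has rank at most two, then its cofactors vanish. Hence the real and imaginary parts of $z_C(\sigma)=\prod_ic_{i\sigma(i)}$ belong to $\cG$. This applies both to \eqref{z} and to the $\chi_{I,J}$.

For an even arrangement $(a,b,c,d)$ of $(1,2,3,4)$ consider the permutations
\[
t_{ab}=(c\,d),\qquad \phi_a=(b\,c\,d),\qquad \gamma_{ab}=(a\,d\,b\,c)
\]
and the functions
\[
D_a=\chi_{\{a\},\{a\}},\qquad R_{ab}=R_{cd}=\chi_{\{a,b\},\{a,b\}},\qquad S_{ab}=S_{ba}=\chi_{\{a,c\},\{a,d\}}.
\]
The support of $S_{ab}$ is $\{\phi_a,\phi_b,t_{ab},\gamma_{ab}\}$. Let $\cF$ be the set of these $4+3+6$ functions.

Let $\Phi$ equal $2$ at the identity, $1$ at the six $t_{ab}$ and the four $\phi_a$, and $0$ elsewhere. Since $2I+\sum P_{\phi_a}=\sum P_{t_{ab}}$, we have $\Phi\in\cG$. The thirteen zeros of $\Phi$ are the permutations $\phi_a^{-1}$, $(a\,b)(c\,d)$ and $\gamma_{ab}$. At each of them exactly one member of $\cF$ is nonzero, namely $D_a$, $R_{ab}$ and $S_{ab}$, respectively. Thus $\cF\cup\{\Phi\}$ is a basis of $\cG$, and in the expansion
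\begin{equation}\label{basis}
g=\lambda\Phi+\sum_{F\in\cF}g_FF
\end{equation}
the $g_F$ are the values of $g$ at the zeros of $\Phi$. One finds $\lambda$ by evaluating at the identity. For instance,
\begin{equation}\label{one}
1=-3\Phi+\sum_{F\in\cF}F.
\end{equation}

\begin{definition}
The \emph{signed average} defined by a unitary matrix $U=(u_{ij})$ of order four is
\[
E_Ug=\frac1{\det U}\sum_\sigma\sgn(\sigma)g(\sigma)\prod_iu_{i\sigma(i)}.
\]
\end{definition}

Jacobi's formula for complementary minors gives
\begin{equation}\label{minor}
E_U\chi_{I,J}=|\det U[I,J]|^2
\end{equation}
(cf.~\cite{MV}). By \eqref{basis} and \eqref{one} the $\chi_{I,J}$ span $\cG$, so $E_U$ is real on $\cG$. If $A=\diag(a_i)$ and $B=U\diag(b_j)U^*$, then $(A+B)U$ has entries $(a_i+b_j)u_{ij}$. Therefore
\begin{equation}\label{det}
\det(A+B)=E_Uz.
\end{equation}

\begin{theorem}\label{cone}
Every nonnegative $g\in\cG$ is a nonnegative combination of functions $\chi_{I,J}$ and translates of $\Phi$.
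\end{theorem}

\begin{proof}
By induction on the size of the support, it suffices to show that if $g\ne0$ then its support contains the support of one of these functions.

Let $\Sigma_4$ act on $\mathbb R^3$ by permuting the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Then $\sigma$ becomes a signed permutation matrix $\rho(\sigma)$ whose three signs have product $1$. We call the set of its nonzero positions a \emph{diagonal}. This diagonal has the parity of $\sigma$ and carries four elements of $\Sigma_4$. Each position lies on one even and one odd diagonal, and two diagonals meet exactly when they have different parities or coincide. The four elements with a given sign at a given position form a \emph{square}. A square is the support of some $\chi_{I,J}$ with $|I|=2$, so we may assume that the support of $g$ contains none.

Let $q_\pi$ be the sum of $g$ over the diagonal $\pi$. The condition $g\in\cG$ says that
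\begin{equation}\label{bal}
\sum_{\pi\text{ even}}q_\pi=\sum_{\pi\text{ odd}}q_\pi,\qquad
\sum_{\sigma\text{ even}}g(\sigma)\rho(\sigma)=\sum_{\sigma\text{ odd}}g(\sigma)\rho(\sigma)=:\ell .
\end{equation}
For $\sigma$ on $\pi$ we have $4g(\sigma)=q_\pi+\langle\rho(\sigma),\ell\rangle$. Call $\pi$ \emph{full} if $g>0$ at its four elements, and \emph{positive} if the entries of $\ell$ on $\pi$ have positive product. A positive diagonal carries an element with the signs of $\ell$, its \emph{leader}, and $g>0$ there. Put $\mu_\pi=\min_{e\in\pi}|\ell_e|$ if $\pi$ is positive, and $\mu_\pi=0$ otherwise. Then
\begin{equation}\label{q}
q_\pi\ge\sum_{e\in\pi}|\ell_e|-2\mu_\pi,\quad\text{with equality unless $\pi$ is full.}
\end{equation}

Say that $\pi$ \emph{covers} a nonzero entry $\ell_e$, $e\in\pi$, if $g>0$ at both elements on $\pi$ that have the sign of $\ell_e$ at $e$. No entry is covered twice. Suppose $\pi$ does not cover $\ell_e\ne0$. Let the values of $g$ at these two elements be $k,0$, and let the other two values be $k',k''$. Then $|\ell_e|=k-k'-k''$. The other two entries, multiplied by the signs of the element with value $k$, equal $k\pm(k'-k'')$. Hence
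\begin{equation}\label{cover}
\text{if $\pi$ does not cover $\ell_e\neq0$, then $\pi$ is positive and $\mu_\pi=|\ell_e|$.}
\end{equation}
If no diagonal were positive, we would have $\ell=0$. There would then be a full diagonal of each parity, and hence a square. Two cases remain.

\emph{All positive diagonals have the same parity}, say even. By \eqref{bal} and \eqref{q} some even diagonal $\pi''$ is full. The odd diagonals cover all nonzero entries, so $\ell$ vanishes on $\pi''$. After a translation the leader of some positive diagonal is the identity. The support then contains the identity, the six transpositions (which share an entry with it), and the four elements on $\pi''$. These are either the $\phi_a$ or their inverses, so we obtain the support of a translate of $\Phi$.

\emph{There are positive diagonals $\pi,\pi'$ of different parities.} Their leaders share an entry, so after a translation they are the identity and $(3\,4)$. Then $\ell$ is positive at $(1,1)$ and on the block $\{2,3\}^2$. Each of the other four diagonals has one position in this block and two in the \emph{cross} $\{(1,2),(1,3),(2,1),(3,1)\}$. The elements with $\sigma(1)=1$ are those with all signs $+$. The elements with $\sigma(2)=2$ are those with sign $-$ on the cross and $+$ elsewhere.

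Suppose neither of these two sets lies in the support. By \eqref{cover}, among the four diagonals there are positive ones $\pi_1$ and $\pi_2$, the first with negative and the second with positive cross entries. Moreover $\mu_{\pi_i}$ is the block entry of $\pi_i$. Being disjoint, $\pi_1$ and $\pi_2$ have the same parity, say that of $\pi$. The last two diagonals have cross entries of opposite signs, so they cover all their entries. Hence none of $\pi,\pi_1,\pi_2$ is full, and \eqref{bal} and \eqref{q} give $\mu_\pi+\mu_{\pi_1}+\mu_{\pi_2}\le\mu_{\pi'}$. But $\mu_\pi>0$, and $\mu_{\pi_1}\ge\mu_{\pi'}$ because the block entry of $\pi_1$ lies on $\pi'$. This is a contradiction.
\end{proof}

\begin{remark}
The dual form of Theorem~\ref{cone} is \cite[Lemma~4]{As}, where it is derived from Drury's description \cite{D2} of the cone generated by the $\chi_{I,J}$. According to \cite{As}, the same inequalities appear in \cite{Zh}, and an identity equivalent to \eqref{basis} is due to Holden \cite{Ho}.
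\end{remark}

\section{Simultaneous determinantal relations: statement of main results}\label{s3}

\subsection{An inertia criterion}

For a real $4\times4$ matrix $X$ put $X(\sigma)=\sum_iX_{i\sigma(i)}$. To a function $g$ on $\Sigma_4$ we attach the quadratic form
\[
g[X]=\frac12\sum_\sigma\sgn(\sigma)g(\sigma)X(\sigma)^2 .
\]
For real $g$ let $\ind g$ be the larger of the numbers of its positive and negative squares. This number is subadditive. It is also invariant under translation, since a translation changes the form only by a sign and a permutation of the variables.

\begin{theorem}\label{main}
If $g\in\cG$ is nonnegative and $\ind g\le4$, then $E_Ug\ge0$ for every unitary matrix $U$ of order four.
\end{theorem}

\subsection{Hermitian and normal summands}

\begin{theorem}\label{two}
Let $A,A',B,B'$ be Hermitian matrices of order four with $AA'=A'A$ and $BB'=B'B$. Let $(a_i,a_i')$ and $(b_j,b_j')$ be the joint eigenvalues of the two pairs. Then there are numbers $\theta_\sigma\ge0$ with sum $1$ such that
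\[
\det(A+B)=\sum_\sigma\theta_\sigma\prod_i(a_i+b_{\sigma(i)}),\qquad
\det(A'+B')=\sum_\sigma\theta_\sigma\prod_i(a'_i+b'_{\sigma(i)}).
\]
\end{theorem}

Equivalently, every convex function of the point
\[
\big(\det(A+VBV^*),\ \det(A'+VB'V^*)\big)\in\mathbb R^2
\]
attains its maximum over unitary $V$ at a position where all four matrices commute. Fiedler's theorem controls each coordinate separately. The next result shows that a third coordinate cannot be added.

\begin{theorem}\label{three}
There are two commuting triples $A,A',A''$ and $B,B',B''$ of real symmetric matrices of order four for which no probability distribution on $\Sigma_4$ represents all of $\det(A+B)$, $\det(A'+B')$ and $\det(A''+B'')$.
\end{theorem}

In Theorem~\ref{main} one complex determinant counts as much as two real ones. We thus recover the result announced in \cite{Zh}.

\begin{corollary}\label{normal}
The relation \eqref{omc} holds for all complex normal matrices of order four.
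\end{corollary}

\begin{remark}
As described in \cite{As}, Zheng's argument passes to real orthogonal transition matrices and examines configurations with at least six of the numbers $z(\sigma)$ on a supporting line. Neither step occurs below, and we use no result of \cite{Zh}.
\end{remark}

\section{Proof of main results}\label{s4}

In \S\S\ref{s41}--\ref{s43} we fix a unitary matrix $U$ with
\[
\nu:=-E_U\Phi>0,
\]
and write $d_a$, $r_{ab}$, $s_{ab}$ for the signed averages of $D_a$, $R_{ab}$, $S_{ab}$. They are nonnegative by \eqref{minor}.

\subsection{Three inequalities for minors}\label{s41}

\begin{proposition}\label{unit}
For distinct $a,b,c$ one has
\begin{align}
\nu&\le2\sqrt{r_{ab}r_{ac}},\label{I1}\\
\nu&\le2(\sqrt{d_a}+\sqrt{s_{ab}})(\sqrt{d_b}+\sqrt{s_{ab}})-s_{ab},\label{I2}\\
\nu&\le(\sqrt{d_a}+\sqrt{s_{ab}})(\sqrt{d_a}+\sqrt{s_{ab}}+\sqrt{r_{ab}}).\label{I3}
\end{align}
\end{proposition}

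\begin{lemma}\label{plane}
Let $v,w\in\mathbb C^2$ and $k,\rho\ge0$. Put $V=\|v\|^2$, $W=\|w\|^2$ and
\[
G=VW-|\langle v,w\rangle|^2=|v_1w_2-v_2w_1|^2,\qquad\Theta=k+\rho^2+W-V.
\]
If $\Theta\ge0$ and $G\le\rho^2W+k\min(W,\Theta)$, then $|v_1|^2\le k+(|w_1|+\rho)^2$.
\end{lemma}

\begin{proof}
For $t>0$ let $c=k+(1+t)\rho^2$ and $H=cI+(1+t^{-1})ww^*-vv^*$. Then $\operatorname{tr}H\ge\Theta\ge0$. Since $c(c+W-V)\ge k\Theta$, we also have
\[
\det H=c(c+W-V)+\rho^2W-G+t^{-1}\big((k+\rho^2)W-G\big)\ge0 .
\]
Hence $H_{11}\ge0$. Now take the infimum over $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unit}]
An even relabelling of both rows and columns permutes the $d_a,r_{ab},s_{ab}$ according to their indices. So does an odd relabelling followed by transposition of $U$. By \eqref{one} both operations preserve $\nu$. It therefore suffices to prove each inequality for one choice of indices.

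Write $[ij|kl]=u_{ik}u_{jl}-u_{il}u_{jk}$. From \eqref{basis} and \eqref{minor} we read off
\begin{align*}
|u_{23}|^2&=\nu+d_4+r_{14}+s_{12}+s_{13},&|[14|13]|^2&=\nu+d_1+d_2+s_{34},\\
|u_{41}|^2&=\nu+d_2+r_{14}+s_{34}+s_{13},&|[34|14]|^2&=\nu+d_2+d_4+s_{13},\\
|u_{24}|^2&=\nu+d_1+r_{13}+s_{34}+s_{23},&|[24|34]|^2&=\nu+d_1+d_4+s_{23},\\
|u_{31}|^2&=\nu+d_4+r_{13}+s_{12}+s_{23},&|[12|34]|^2&=\nu+r_{13}+r_{14}+s_{12}+s_{34},
\end{align*}
as well as $|[24|23]|^2=s_{12}$, $|[32|34]|^2=s_{13}$ and $|[34|13]|^2=s_{23}$.

For \eqref{I1} take
\[
v=([12|34],[32|34]),\quad w=([14|14],[34|14]),\quad k=s_{12}+s_{34},\quad \rho^2=r_{13}.
\]
The columns of $U$ are orthonormal, so
\[
\langle v,w\rangle=\sum_{i=1}^4[i2|34]\,\overline{[i4|14]}=u_{23}\bar u_{41}.
\]
With $\alpha=d_2-s_{12}$ and $\beta=d_4-s_{34}$ the table gives $|u_{23}|^2=W-\alpha$, $|u_{41}|^2=W-\beta$ and $V=W-\alpha-\beta+\rho^2$. Thus $\Theta=d_2+d_4\le W$ and $G=\rho^2W-\alpha\beta\le\rho^2W+k\Theta$. Lemma~\ref{plane} yields $\nu\le2\sqrt{r_{13}r_{14}}$.

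For \eqref{I2} take $v=([14|13],[34|13])$ and $w=(u_{11},u_{31})$, and put
\[
p=\sqrt{d_2},\quad m=\sqrt{s_{12}},\quad\rho=p+m,\quad k=s_{34},\quad r=r_{13},\quad Z=|[24|34]|^2.
\]
Then $W=Z+r+m^2$, $\Theta=d_4+r+2\rho m$ and $G=|u_{41}[13|13]|^2=r|u_{41}|^2$. The identity $u_{23}[24|24]=u_{22}[24|34]+u_{24}[24|23]$ shows that
\begin{equation}\label{pl}
\sqrt r\,|u_{23}|\le p\sqrt Z+m|u_{24}|.
\end{equation}
Since $|u_{41}|^2\le|u_{23}|^2+p^2-m^2+k$ and $|u_{24}|^2\le Z+r+k$, we obtain
\[
G\le(p^2+m^2)Z+p^2r+k(m^2+r)+2pm\sqrt{Z(Z+r+k)}.
\]
Bounding the root by $Z+(r+k)/2$ gives $G\le\rho^2W+k\Theta$. Bounding it by $Z+r/2+\sqrt{Zk}$ and using $2pm\sqrt{Zk}\le p^2m^2+Zk$ gives $G\le\rho^2W+kW$. By Lemma~\ref{plane}, $\nu+d_1+d_2\le(\sqrt{d_1}+\rho)^2$. This is \eqref{I2} for $\{a,b\}=\{1,2\}$.

For \eqref{I3} keep the same notation. The elementary inequality $G\ge(|v_1|^2-|w_1|^2)(|w_2|^2-|v_2|^2)$ becomes
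\begin{equation}\label{J}
(\nu+d_2+s_{34})(\nu+d_4+s_{12})\le r_{13}(r_{14}+s_{13}).
\end{equation}
Put $Y=\nu+d_1+s_{23}$ and $T=r_{13}+s_{34}$, so that $Z=Y+d_4$ and $|u_{24}|^2=Y+T$. Add $r_{13}(\nu+d_4+s_{12})$ to both sides of \eqref{J} and use \eqref{pl}. This gives
\[
(\nu+T)(\nu+d_4)\le r_{13}|u_{23}|^2\le\rho^2(Y+d_4+T).
\]
The relabelling $1\mapsto3\mapsto4\mapsto1$ of \eqref{J} gives $\nu Y\le r_{12}T$, whence
\[
\nu^2(Y+d_4+T)\le(r_{12}+\nu)(\nu+T)(\nu+d_4).
\]
Thus $\nu^2\le\rho^2(r_{12}+\nu)$, and so $\nu\le\rho(\rho+\sqrt{r_{12}})$. This is \eqref{I3} for $(a,b)=(2,1)$.
\end{proof}

\subsection{Balanced vectors}\label{s42}

Let $X$ have zero diagonal and put
\[
x_{ab}=X(t_{ab}),\qquad w_a=X(\phi_a),\qquad p_a=\sum_{b\ne a}x_{ab}.
\]
For each ordered pair $(a,b)$ there is one entry of $X$ that occurs in $w_a$ and in $x_{ab}$ and in none of the other $w$'s and $x$'s. Hence $(w,x)$ ranges over the nine-dimensional space
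\[
\cX=\Big\{(w,x)\in\mathbb R^4\times\mathbb R^6:\ \sum w_a=\sum x_{ab}\Big\}.
\]
We have $X(\phi_a^{-1})=p_a-w_a$, $X(\gamma_{ab})=w_a+w_b-x_{ab}$ and $X((a\,b)(c\,d))=x_{ab}+x_{cd}$. It follows that
\begin{align*}
N:=-\Phi[X]&=\tfrac12\Big(\sum x_{ab}^2-\sum w_a^2\Big),\\
R_{ab}[X]&=x_{ab}x_{cd},\\
S_{ab}[X]&=(w_a-x_{ab})(x_{ab}-w_b),\\
D_a[X]&=x_{ac}x_{ad}-(w_a-x_{ab})(x_{ac}+x_{ad}-w_a).
\end{align*}
So every $g[X]$, $g\in\cG$, may be viewed as a form on $\cX$, and we now write $X=(w,x)$. Note that these formulas are symmetric under all relabellings. Put $\tau_F=E_UF/\nu$ for $F\in\cF$, and $t_\pm=\max(\pm t,0)$ for real $t$.

\begin{definition}
A vector $X\in\cX$ is \emph{balanced} if $S_{ab}[X]\le\tau_{S_{ab}}N_+$ for all $a\ne b$ and there are numbers $f_{ab}=-f_{ba}$ such that
\begin{itemize}
\item[(i)] $p_a/2-w_a=f_a:=\sum_{b\ne a}f_{ab}$ for all $a$;
\item[(ii)] if $f_{ab}>0$, then $w_b\le x_{ab}\le w_a$ and $S_{ab}[X]=\tau_{S_{ab}}N_+$.
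\end{itemize}
\end{definition}

If $X$ is balanced with flow $f$, then $-X$ is balanced with flow $-f$.

\begin{lemma}\label{BU}
Let $\mathcal E\subset\cX$ be a five-dimensional subspace and $\Psi$ a continuous odd real function on $\mathcal E$. Then $\Psi$ vanishes at some nonzero balanced $X\in\mathcal E$.
\end{lemma}

\begin{proof}
For $K\in\mathbb N$ put $f^K_{ab}=K(S_{ab}[X]-\tau_{S_{ab}}N_+)_+(w_a-w_b)$. The four odd functions $p_a/2-w_a-\sum_bf^K_{ab}$ have sum zero. By the Borsuk--Ulam theorem \cite{Mat}, every continuous odd map from the four-dimensional sphere to $\mathbb R^4$ has a zero. Hence these functions and $\Psi$ have a common zero $X^K$ on the unit sphere of $\mathcal E$.

At $X^K$ the flow $f^K$ runs from larger to smaller $w$. It is therefore acyclic. Its divergences are bounded independently of $K$, and hence so is the flow itself. Pass to a subsequence along which $X^K\to X$ and $f^K\to f$. Since $4S_{ab}[X]\le(w_a-w_b)^2$ on $\cX$, at $X^K$ we have
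\[
(S_{ab}[X]-\tau_{S_{ab}}N_+)_+^{3/2}\le|f^K_{ab}|/(2K).
\]
So $S_{ab}[X]\le\tau_{S_{ab}}N_+$ in the limit. If $f_{ab}>0$, then for large $K$ we have $w_a>w_b$ and $S_{ab}[X]>\tau_{S_{ab}}N_+\ge0$ at $X^K$. This gives (ii).
\end{proof}

Write $\varsigma_1,\varsigma_2,\varsigma_3$ for the three sums $x_{ab}+x_{cd}$, and $M_a$ for the median of the three numbers $x_{ab}$, $b\ne a$. Set
\[
N_0=\tfrac12\sum x_{ab}^2-\tfrac18\sum p_a^2=\tfrac14\Big(\sum x_{ab}^2-\varsigma_1\varsigma_2-\varsigma_1\varsigma_3-\varsigma_2\varsigma_3\Big).
\]

\begin{lemma}\label{face}
Let $X$ be balanced.
\begin{itemize}
\item[(a)] $N\ge N_0+\frac12\sum f_a^2$, and $N_0\ge-\frac12\varsigma_i\varsigma_j$ for $i\ne j$.
\item[(b)] Suppose $D_a[X]>0$ and $M_a\ge0$. Then either $x_{ab}>0$ for all $b\neq a$, or the other indices can be named so that
\[
x_{ab}\le0\le w_a-x_{ab}<\min(x_{ac},x_{ad})\quad\text{and}\quad f_{ab}>0.
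\]
In particular $M_a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $N=N_0+\sum f_aw_a+\frac12\sum f_a^2$, and $\sum f_aw_a=\sum_{a<b}f_{ab}(w_a-w_b)\ge0$. Also $2\sum x_{ab}^2\ge\sum\varsigma_i^2$, so $8N_0\ge(\varsigma_1-\varsigma_2-\varsigma_3)^2-4\varsigma_2\varsigma_3$.

(b) Let $a=1$ and $x_{12}\le0\le x_{13}\le x_{14}$. Then $p_1/2\in[x_{12},x_{14}]$. If $w_1>x_{14}$, then $f_1<0$, so $f_{b1}>0$ for some $b$, contrary to (ii). Similarly $w_1<x_{12}$ is impossible, so $y=w_1-x_{12}\ge0$. Since
\[
D_1[X]=(w_1-x_{13})(w_1-x_{14})+x_{12}(x_{13}+x_{14}-w_1)>0,
\]
we must have $w_1<x_{13}$. Hence $0<D_1[X]\le x_{14}(x_{13}-y)$, and $y<x_{13}$. Finally $f_1=(x_{13}+x_{14}-x_{12})/2-y>0$. By (ii) we have $f_{13},f_{14}\le0$, so $f_{12}>0$.
\end{proof}

\subsection{Lower bounds for $N$}\label{s43}

The next proposition supplies inequalities opposite to \eqref{I2} and \eqref{I3}.

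\begin{proposition}\label{key}
Let $X$ be balanced, $D_1[X]>0$ and $x_{12}\le0<\min(x_{13},x_{14})$. Put $\alpha=\sqrt{D_1[X]}$ and $m=\sqrt{S_{12}[X]}$.
\begin{itemize}
\item[(a)] If $x_{23},x_{24}<0$ and $D_2[X]=\beta^2$ with $\beta>0$, then $N\ge2(\alpha+m)(\beta+m)-m^2$.
\item[(b)] If $x_{12}+x_{34}\le0$, then $N>0$.
\item[(c)] If $x_{34}\le0$, then $N\ge(\alpha+m)\big(\alpha+m+\sqrt{R_{12}[X]}\big)$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{K}
Let $y,\eta,h,e,\kappa,\alpha,\beta\ge0$, and put $h'=h+e+\kappa$ and $m=\sqrt{y\eta}$. If $\alpha^2\le h^2-ye$ and $\beta^2\le h'^2-\kappa^2+\eta e$, then
\[
(\alpha+m)(\beta+m)\le(h+y)(h'+\eta).
\]
\end{lemma}

\begin{proof}
Put $\xi=h+y$ and $\xi'=h'+\eta$. The hypotheses give
\[
\xi^2-\alpha^2+m^2\ge y(\xi+\xi'-\kappa),\qquad \xi'^2-\kappa^2-\beta^2+m^2\ge\eta(\xi+\xi'+\kappa).
\]
Multiplying these inequalities we get
\[
m^2(2\xi\xi'+\alpha^2+\beta^2-m^2)\le(\xi^2-\alpha^2)(\xi'^2-\kappa^2-\beta^2)\le(\xi\xi'-\alpha\beta)^2 .
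\]
Hence $(\xi\xi'-\alpha\beta-m^2)^2\ge m^2(\alpha+\beta)^2$. It remains to take square roots, noting that $\alpha\beta\le h(h'+\eta/2)\le\xi\xi'-m^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Introduce the notation
\begin{gather*}
x_{12}=-e,\quad x_{34}=-e',\quad x_{13},x_{14}=\xi\pm\eps,\quad x_{23},x_{24}=-\xi'\pm\eps',\\
y=w_1-x_{12},\quad\eta=x_{12}-w_2,\quad y_3=w_3-x_{34},\quad y_4=w_4-x_{34},\\
h=\xi-y,\quad h'=\xi'-\eta,\quad\kappa=f_3+f_4,\quad\zeta=\xi-\xi'-\kappa .
\end{gather*}
Lemma~\ref{face}(b) gives $y,\eta\ge0$, $m^2=y\eta$ and $h>|\eps|$. It also gives $w_1<\min(x_{13},x_{14})$, so that $f_{31},f_{41}\ge0$. Exchanging the indices $3$ and $4$ changes the signs of $\eps$ and $\eps'$, and we use this symmetry freely.

By (i), $f_1=h+e/2$ and $f_2=-h'+e/2$. Therefore $h'=h+e+\kappa$. Substitution now gives
\begin{gather}
D_1[X]=h^2-\eps^2-ye,\qquad D_2[X]=h'^2-\eps'^2+\eta e,\label{k1}\\
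w_3+y_4=w_4+y_3=\zeta,\qquad w_1=\zeta+2\kappa+\eta,\qquad w_2=\zeta+2\kappa-y,\label{k2}\\
y_3-y_4=\eps+\eps'+\kappa-2f_3,\label{k3}\\
N+m^2=2\xi\xi'+T,\qquad\text{where }T=\eps^2+\eps'^2-\kappa^2+y_3y_4 .\label{k4}
\end{gather}

We first show that
\begin{equation}\label{neg}
\kappa<0\ \Longrightarrow\ \min(y_3,y_4)\ge y+2|\kappa|,\quad T\ge2\xi|\kappa|,\quad h'\ge-|\eps'|.
\end{equation}
Since $\kappa=f_{31}+f_{41}+f_{32}+f_{42}$, we may assume $f_{24}>0$. Then $w_4\le x_{24}\le w_2$. This gives $h'\ge e-\eps'$ and, by \eqref{k2},
\[
y_3\ge\xi+|\kappa|+\eps'\ge y+2|\kappa| .
\]
If also $f_{23}>0$, then likewise $y_4\ge\xi+|\kappa|-\eps'\ge y+2|\kappa|$, and $T\ge(\xi+|\kappa|)^2-\kappa^2$. Otherwise $f_3\ge0$, because $y_3>0$ excludes $f_{43}>0$. Then \eqref{k3} gives $y_4\ge x_{14}+2|\kappa|\ge y+2|\kappa|$, and
\[
T\ge\eps'^2-\kappa^2+2|\kappa|(\xi+|\kappa|+\eps')=2\xi|\kappa|+(|\kappa|+\eps')^2 .
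\]
This proves \eqref{neg}.

(a) By \eqref{k4} we must show that $(\alpha+m)(\beta+m)\le\xi\xi'+T/2$. There are three cases.

\emph{Case 1: $\kappa<0$.} Here $-|\eps'|\le h'\le h+e$, so $\beta^2\le(h+e)^2+\eta e$. Lemma~\ref{K} with $0$ in place of $\kappa$ bounds the product by $\xi(\xi'+|\kappa|)$. Now apply \eqref{neg}.

\emph{Case 2: $\kappa\ge0$, and $f_{31}$ or $f_{41}$ is positive.} Lemma~\ref{K} with $h+\kappa$ and $0$ in place of $h$ and $\kappa$ bounds the product by $(\xi+\kappa)\xi'$. So we need $T\ge2\kappa\xi'$. Say $f_{31}>0$. Then $w_3\ge x_{13}>w_1$, and \eqref{k2} gives
\[
-y_4\ge\xi'+\kappa+\eps>0 .
\]
If also $f_{41}>0$, then $-y_3\ge\xi'+\kappa-\eps>0$ and $T\ge(\xi'+\kappa)^2-\kappa^2$, as needed.

Suppose $f_{41}=0$. We have $f_{32}\ge0$ since $w_3>w_2$, and $f_{34}\ge0$ since $y_4<0$. Thus $f_3\ge0$, and \eqref{k3} gives $-y_3\ge-x_{23}+2f_3$. If $f_4\le0$, then $f_3\ge\kappa$. If $f_4>0$, then $f_{42}>0$, so $w_2\le x_{24}$. This means $\kappa+h\le-\eps'$, whence $-x_{23}=-x_{24}-2\eps'>2\kappa$. In both situations $-y_3\ge2\kappa$, and
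\[
T\ge\eps^2-\kappa^2+2\kappa(\xi'+\kappa+\eps)\ge2\kappa\xi'.
\]

\emph{Case 3: $\kappa\ge0$ and $f_{31}=f_{41}=0$.} Assume $\eps'\ge0$. As above, $f_{42}>0$ would imply $\kappa<-\eps'$, while $f_{32}>0$ implies $\kappa<\eps'$. Hence $f_{24}\ge0$, $f_{32}=\kappa+f_{24}$ and $\kappa\le\eps'$. By \eqref{k1} and Lemma~\ref{K} the product is at most $\xi\xi'$. So we need $T\ge0$.

If $f_{24}>0$, then $y_3\ge\zeta-x_{24}=\xi-\kappa+\eps'>0$. Thus $f_{34}\ge0$ and $f_3\ge\kappa$. Now \eqref{k3} gives $y_4\ge x_{14}>0$, so $T\ge0$.

If $f_{24}=0$, then $y_3-y_4=\eps+\eps'-\kappa-2f_{34}$ and $f_{34}(y_3-y_4)\ge0$. Hence $|y_3-y_4|\le|\eps+\eps'-\kappa|$. It follows that
\[
-y_3y_4\le\tfrac12\big(\eps^2+(\eps'-\kappa)^2\big)\le\eps^2+\eps'^2-\kappa^2,
\]
and again $T\ge0$.

(b), (c) Put $\omega=(\xi-\xi'+e')/2$, so that
\begin{equation}\label{om}
2\omega=y-\eta-e-\kappa+e'=y_3+y_4+\kappa .
\end{equation}
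By (ii) and $f_{31},f_{41}\ge0$, every term on the right side of
\[
\sum_{c=3,4}f_c(w_c-w_2)=\sum_{c=3,4}(f_{c1}+f_{c2})(w_c-w_2)+f_{34}(w_3-w_4)
\]
is nonnegative. In view of \eqref{k2} this says that $f_3y_4+f_4y_3\le\kappa(y-2\kappa)$. Consequently
\[
\omega^2-\tfrac14(\eps+\eps')^2=(y_3+f_3)(y_4+f_4)\le y_3y_4+\kappa(y-2\kappa)+\tfrac14\kappa^2 ,
\]
and so $T\ge\omega^2-\kappa y$. Insert this in \eqref{k4}, expand $2\xi\xi'=2(h+y)(h+e+\kappa+\eta)$, and use \eqref{om}. After dropping the term $2ye$ we obtain
\begin{equation}\label{low}
N\ge m^2+h^2+h(e+e'+\eta+y+\kappa)+y(2h+\kappa)+(\omega-h)^2 .
\end{equation}
If $\kappa\ge0$, it follows that
\begin{equation}\label{l1}
N\ge m^2+h^2+h(e+e'+\eta+3y).
\end{equation}
If $\kappa<0$, then \eqref{neg} and \eqref{om} give $2\omega\ge2y+3|\kappa|$. The last two terms of \eqref{low} then have nonnegative sum. This is clear if $|\kappa|\le2h$, and otherwise $\omega-h\ge y+|\kappa|$. Using \eqref{om} once more, we get
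\begin{equation}\label{l2}
N\ge m^2+h^2+h(e+e'+\eta+y-|\kappa|),\qquad e'\ge e+\eta+2|\kappa| .
\end{equation}
Since $h>0$, part (b) follows from \eqref{l1} and \eqref{l2}.

For (c) note that $\alpha^2+ye\le h^2$. Hence $(\alpha+m)^2\le m^2+h^2+2h\sqrt{y\eta}$, and the Cauchy--Schwarz inequality gives
\[
(\alpha+m)\sqrt{ee'}=\alpha\sqrt{ee'}+\sqrt{ye}\sqrt{\eta e'}\le h\sqrt{e'(e+\eta)}\le\tfrac12h(e+e'+\eta).
\]
If $\kappa\ge0$, use $2\sqrt{y\eta}\le2y+\eta/2$ and \eqref{l1}. If $\kappa<0$, use $2\sqrt{y\eta}\le y+\eta$ and \eqref{l2}, which gives $\frac12(e+e'+\eta)\le e'-|\kappa|$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Suppose $g\ge0$, $\ind g\le4$ and $E_Ug<0$. By Theorem~\ref{cone} and \eqref{minor}, some translate of $\Phi$ has negative average. Permute the rows and columns of $U$ and translate $g$ accordingly, so that $\nu=-E_U\Phi>0$. In \eqref{basis} we then have $g_F\ge0$ and
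\begin{equation}\label{budget}
0\le\sum_{F\in\cF}g_F\tau_F<\lambda .
\end{equation}
The form $g[X]$ has at most four negative squares on the nine-dimensional space $\cX$. Let $\mathcal E$ be spanned by five orthogonal eigenvectors with nonnegative eigenvalues. Consider the continuous odd function
\[
\Psi=\sum_a\big(D_a[X]-\tau_{D_a}N_+\big)_+M_a+\sum_{ab|cd}\big(R_{ab}[X]-\tau_{R_{ab}}N_+\big)_+(x_{ab}+x_{cd})+N_-\sum_i\varsigma_i ,
\]
where the second sum runs over the three pairings. We call its summands the $D$-terms, the $R$-terms and the $N$-term. A term is \emph{active} if its first factor is positive.

\begin{lemma}\label{sign}
At a balanced vector, all active terms are nonzero and have the same sign.
\end{lemma}

\begin{proof}
An active $D$-term is nonzero by Lemma~\ref{face}(b). An active $R$-term is nonzero because $x_{ab}x_{cd}>0$. If the $N$-term is active, then $\varsigma_i\varsigma_j>0$ for all $i\ne j$ by Lemma~\ref{face}(a). So it is nonzero and agrees in sign with every active $R$-term. Two active $R$-terms of opposite signs would give, by Lemma~\ref{face}(a) and \eqref{I1},
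\[
N\ge2\sqrt{R_{ab}[X]R_{ac}[X]}>2\sqrt{\tau_{R_{ab}}\tau_{R_{ac}}}\,N_+\ge N_+ ,
\]
which is absurd. After relabelling and changing the sign of $X$, it remains to rule out a positive $D_1$-term together with a negative term.

Suppose first that $x_{12},x_{13},x_{14}>0$. Then no $R$-term is negative. If the $N$-term were negative, all $\varsigma_i$ would be negative. We would then have $\sum x_{ab}^2\ge\sum\varsigma_i^2$ and $N\ge N_0\ge0$, a contradiction. So the negative term belongs to some $D_b$. Since $x_{1b}>0$, replacing $X$ by $-X$ and exchanging $1$ and $b$ brings us to the second alternative of Lemma~\ref{face}(b).

We may thus assume that $x_{12}\le0<\min(x_{13},x_{14})$ and $f_{12}>0$. In the notation of Proposition~\ref{key},
\[
\alpha^2>\tau_{D_1}N_+,\qquad m^2=\tau_{S_{12}}N_+ .
\]
A negative $N$-term is excluded by Proposition~\ref{key}(b). A negative $R$-term must belong to $R_{12}$, with $x_{34}<0$. Proposition~\ref{key}(c) and \eqref{I3} then give $N>N_+$.

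If the $D_3$-term were negative, Lemma~\ref{face}(b) applied to $-X$ would give $f_{13}>0$. This is impossible since $w_1<x_{13}$. The same holds for $D_4$.

Finally, let the $D_2$-term be negative. If $x_{23}\ge0$ or $x_{24}\ge0$, then Lemma~\ref{face}(b) applied to $-X$ gives $w_2>x_{12}$, contrary to $f_{12}>0$. Hence $x_{23},x_{24}<0$. Proposition~\ref{key}(a) and \eqref{I2} now give $N>N_+$ once more.
\end{proof}

By Lemmas~\ref{BU} and~\ref{sign} there is a nonzero balanced $X\in\mathcal E$ with no active term. Thus $N\ge0$ and $F[X]\le\tau_FN$ for all $F\in\cF$. It follows that
\[
0\le g[X]\le\Big(\sum_Fg_F\tau_F-\lambda\Big)N .
\]
By \eqref{budget} we get $N=0$ and $g[X]=0$. By the choice of $\mathcal E$, the vector $X$ lies in the kernel of the form $g[\,\cdot\,]$ on $\cX$.

The form attached to the constant function vanishes identically, since the signs of the permutations with at most two prescribed values add up to zero. So \eqref{one} gives $\sum_FF[X]=-3N=0$. As no summand is positive, $F[X]=0$ for all $F\in\cF$.

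In particular, one of $x_{ab},x_{cd}$ vanishes in each pairing. Hence $8N_0=\sum_{i<j}(\varsigma_i-\varsigma_j)^2$. By Lemma~\ref{face}(a), the $\varsigma_i$ have a common value $t$ and $w_a=p_a/2$ for all $a$. Since $X\ne0$, we have $t\ne0$. Up to relabelling, the nonzero $x_{ab}$ are either $x_{12},x_{13},x_{14}$ or $x_{23},x_{24},x_{34}$. In the first case $D_1[X]=3t^2/4\ne0$, which is impossible. In the second case $w=(0,t,t,t)$, and at $X$ we have
\[
\Big(\frac{\partial}{\partial w_1}-\frac{\partial}{\partial w_2}\Big)g[X]=-t\,(\lambda+g_{S_{12}}+g_{S_{13}}+g_{S_{14}})\ne0 .
\]
So $X$ is not in the kernel. This contradiction proves the theorem.\qed

\subsection{Proof of Theorems~\ref{two}--\ref{three} and Corollary~\ref{normal}}

\begin{lemma}\label{rank}
Let $C$ be a $4\times4$ matrix of rank at most two. Then $\ind\operatorname{Re}(\omega z_C)\le4$ for all $\omega\in\mathbb C$. If $C$ is real, then $\ind z_C\le2$.
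\end{lemma}

\begin{proof}
Because $\sum\sgn(\sigma)z_C(\sigma)P_\sigma=0$, the terms $X_{i\sigma(i)}^2$ contribute nothing to $z_C[X]$. Hence $z_C[X]$ is the coefficient of $t^2$ in $\det(C+t\,C\circ X)$, where $\circ$ is the entrywise product. Write $C=L\diag(c_1,c_2,0,0)L'$ with $L,L'$ invertible, all factors being real if $C$ is. The coefficient is then $c_1c_2\det(LL')$ times the lower right $2\times2$ minor of $L^{-1}(C\circ X)L'^{-1}$. On real $2\times2$ matrices the determinant has signature $(2,2)$. On complex ones, the real part of any nonzero multiple of it has signature $(4,4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We may assume that $A,A'$ are diagonal and that one unitary matrix $U$ diagonalizes both $B$ and $B'$. Let $z,z'$ be the two functions \eqref{z}. Consider an affine function $c_0+cs+c's'$ on $\mathbb R^2$ that is nonnegative at all the points $(z(\sigma),z'(\sigma))$. Then $g=c_0+cz+c'z'$ is a nonnegative element of $\cG$, and $\ind g\le4$ by Lemma~\ref{rank}. Theorem~\ref{main} and \eqref{det} give
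\[
c_0+c\det(A+B)+c'\det(A'+B')=E_Ug\ge0 .
\]
Hence the pair of determinants lies in the convex hull of these points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{normal}]
Argue in the same way with $g=c_0+\operatorname{Re}(\omega z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
We take from \cite{As} the orthogonal matrix
\[
U=\frac15\begin{pmatrix}1&-2&-2&-4\\2&1&-4&2\\2&4&1&-2\\4&-2&2&1\end{pmatrix}.
\]
By \eqref{basis} we have $\Phi=D_1+D_2+\chi_{\{1,3\},\{2,3\}}-\chi_{\{1,4\},\{1,3\}}$. Hence
\[
E_U\Phi=(25+25+36-100)/625<0 .
\]
Let $b=(0,1,1,0)$, $b'=(1,0,1,0)$ and $b''=(1,0,1,1)$. The expression for $\Phi$ may be rewritten as
\[
\Phi(\sigma)=1+b_{\sigma(1)}(b_{\sigma(3)}-1)-b'_{\sigma(1)}(b'_{\sigma(4)}-1)-b''_{\sigma(1)}b''_{\sigma(2)} .
\]
Put $B=U\diag(b)U^T$, define $B'$ and $B''$ likewise, and let
\[
A=\diag(0,t,-1,t),\qquad A'=\diag(0,t,t,-1),\qquad A''=\diag(0,0,t,t).
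\]
Let $z,z',z''$ be the corresponding functions \eqref{z}. Then $g_t=1+t^{-2}(z-z'-z'')$ tends to $\Phi$ as $t\to\infty$. Since $E_U\Phi<0=\min\Phi$, we have $E_Ug_t<\min_\sigma g_t(\sigma)$ for large $t$. By \eqref{det}, a common distribution for the three determinants would make $E_Ug_t$ a convex combination of the values of $g_t$. So no such distribution exists.
\end{proof}

\begin{remark}
The form $\Phi[X]$ is unchanged when a constant is added to a row of $X$, so its inertia is that of $-N$ on $\cX$. This form has four positive and five negative squares. The matrix $U$ above therefore shows that $4$ cannot be replaced by $5$ in Theorem~\ref{main}.
\end{remark}

\section{Simultaneous relations in higher orders}\label{s5}

Adding identity blocks to the six matrices shows that Theorem~\ref{three} persists in every order $n\ge4$. For two determinants we propose the following real counterpart of \eqref{omc}.

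\begin{conjecture}
Theorem~\ref{two} holds for Hermitian matrices of every order.
\end{conjecture}

Two steps of our proof are special to order four. The first is Theorem~\ref{cone}, which leaves a single obstruction up to translation. The second is Lemma~\ref{rank}. For an $n\times n$ matrix $C$ of rank two, the expansion of $\det(C+t\,C\circ X)$ begins in degree $n-2$. Its leading coefficient is thus a quadratic form only when $n=4$, and we do not know what should replace the inertia in higher degree.

\begin{thebibliography}{BMP}

\bibitem[As]{As} V.~Asiryan, \emph{A proof of the Marcus--de Oliveira conjecture for real normal matrices of order four}, arXiv:2612.28466.

\bibitem[BMP]{BMP} N.~Bebiano, J.~K.~Merikoski, J.~da Provid\^encia, \emph{On a conjecture of G.~N.~de Oliveira on determinants}, Linear Multilinear Algebra \textbf{20} (1987), 167--170.

\bibitem[D1]{D1} S.~W.~Drury, \emph{A counterexample to a question of Merikoski and Virtanen on the compounds of unitary matrices}, Linear Algebra Appl. \textbf{168} (1992), 251--257.

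\bibitem[D2]{D2} S.~W.~Drury, \emph{The external vertices conjecture in case $n=4$}, Electron. J. Linear Algebra \textbf{11} (2004), 180--191.

\bibitem[D3]{D3} S.~W.~Drury, \emph{Essentially Hermitian matrices revisited}, Electron. J. Linear Algebra \textbf{15} (2006), 285--296.

\bibitem[Fi]{Fi} M.~Fiedler, \emph{Bounds for the determinant of the sum of Hermitian matrices}, Proc. Amer. Math. Soc. \textbf{30} (1971), 27--31.

\bibitem[Ho]{Ho} S.~Holden, \emph{MI-05: A fourteen-term identity and a sharp orthogonal obstruction bound}, OpenProblemsInNLA working report, September 2026.

\bibitem[Hu]{Hu} H.~Huang, \emph{The Marcus--de Oliveira conjecture for one spectrum on a circle or a line}, arXiv:2612.30246.

\bibitem[Ma]{Ma} M.~Marcus, \emph{Derivations, Pl\"ucker relations, and the numerical range}, Indiana Univ. Math. J. \textbf{22} (1973), 1137--1149.

\bibitem[Mat]{Mat} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

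\bibitem[MV]{MV} J.~K.~Merikoski, A.~Virtanen, \emph{Some notes on de Oliveira's determinantal conjecture}, Linear Algebra Appl. \textbf{121} (1989), 345--352.

\bibitem[Ol]{Ol} G.~N.~de Oliveira, \emph{Normal matrices (research problem)}, Linear Multilinear Algebra \textbf{12} (1982), 153--154.

\bibitem[Sh]{Sh} Ya.~N.~Shitov, \emph{A further sufficient condition for the determinantal conjecture}, Izv. Math. \textbf{89} (2025), 862--869.

\bibitem[Zh]{Zh} D.~Zheng, \emph{The Marcus--de Oliveira conjecture for $n=4$}, preprint, October 2026, doi:10.13140/RG.2.2.36790.25923.

\end{thebibliography}

\end{document}
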